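# Dimensional contraction in the Markov transportation distance: the exact hypothesis and the optimal correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolley, Gentil and Guillin proved that, under the curvature-dimension condition $CD(R,n)$, a diffusion semigroup on a compact manifold contracts their Markov transportation distance, with a correction given by the squared difference of entropies. We determine exactly when this inequality holds. It is equivalent to a stability inequality on hypersurfaces, which is strictly weaker than $CD(R,n)$ and allows arbitrarily negative curvature. Under this weaker condition it improves itself into a dimensional evolution variational inequality. Under $CD(R,n)$ we also replace the correction by a transportation cost between the laws of the two log-densities, which is optimal for $R\ge0$. Finally we show that the Wasserstein bound with $n-1$ in place of $n$ can fail in negative curvature.

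## 1. Introduction

The rate at which a diffusion brings two initial distributions together reflects the geometry of the underlying space. Let $(P_t)$ be generated by $L=\Delta-\nabla V\cdot\nabla$ on a compact manifold of dimension $d$. By the theorem of M. von Renesse and K.-T. Sturm [vRS], contraction of the Wasserstein distance $W_2$ at rate $R$ characterizes the curvature bound $CD(R,\infty)$.

To take the dimension into account, F. Bolley, I. Gentil and A. Guillin introduced the Markov transportation distance $T_2\geq W_2$. Their main result [BGG, Theorem 4.5] is that $CD(R,n)$ implies
$$
T_2^2(P_Tf,P_Tg)\le e^{-2RT}T_2^2(f,g)-\frac2n\int_0^Te^{-2R(T-t)}\big(\mathrm{Ent}(P_tg)-\mathrm{Ent}(P_tf)\big)^2dt. \tag{1}
$$
They left open the converse, as well as versions with two different times and a dimensional evolution variational inequality (EVI) not relying on geodesics. To our knowledge, later progress has concerned $W_2$ only.

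- I. Gentil [G] proved (1) for $W_2$. F. Bolley, I. Gentil, A. Guillin and K. Kuwada [BGGK] showed that this $W_2$ inequality is *equivalent* to $CD(R,n)$. From the EVI of M. Erbar, K. Kuwada and K.-T. Sturm [EKS] they also derived a form with a hyperbolic sine of the entropy gap.

- Corrections involving the Jacobian of the optimal map appear in [BGG2] on Euclidean space, and in [ARS, LW] under sectional or intermediate Ricci bounds. No optimal map is available for $T_2$.

Our first aim is to find the exact hypothesis for (1). We prove that (1) holds if and only if
$$
\int_\Sigma\Big[\frac{|\nabla_\Sigma q|^2}{q}+q\big(|\mathrm{II}|^2+\mathrm{Ric}_V(\nu,\nu)-R\big)-2\lambda H+(n-1)\frac{\lambda^2}{q}\Big]d\sigma\ge0 \tag{2}
$$
for every smooth boundary $\Sigma$, every function $q>0$ on $\Sigma$ and every real $\lambda$; the notation is explained in Section 3. This condition also gives the two-time inequality and the EVI.

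In contrast with [BGGK], the converse of the theorem of [BGG] is then false in every dimension $d\geq2$. For instance, if $n>d$, then (1) holds as soon as $\mathrm{Ric}+\Delta V-C_{n,d}|\nabla V|^2\ge R$. This involves the Laplacian of $V$ instead of its Hessian.

Our second aim is to optimize the correction. Let $f^*$ be the quantile function of $f$ under the measure $f\mu$. Under $CD(R,n)$ with $R\ge0$, we show that $\frac2n(\mathrm{Ent}(g)-\mathrm{Ent}(f))^2$ can be replaced by
$$
8n\int_0^1\sinh^2\Big(\frac1{2n}\log\frac{g^*(u)}{f^*(u)}\Big)du .
$$
This is at least $8n\sinh^2\big((\mathrm{Ent}(g)-\mathrm{Ent}(f))/2n\big)$, and it vanishes only for equimeasurable densities. It is optimal on the $n$-sphere.

Section 2 contains two general lemmas. The characterization is proved in Section 3 and the optimal correction in Section 4. In Section 5 we show that a classical $W_2$ bound in negative curvature fails for $T_2$. We use the Eulerian method of [OW, DS]. The use of $e^{-\mathrm{Ent}/n}$ comes from [EKS], and nonlinear diffusions were used to detect the dimension in [AMS].

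One question is left open. For $R<0$ we determine the optimal correction only up to a factor $n/(n-1)$.

## 2. The Markov transportation distance

### 2.1 Definition

Let $E$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d$. Let $V$ be smooth and let $\mu$ be the probability measure proportional to $e^{-V}dx$. Integrals over $E$ are taken against $\mu$. We set
$$
\mathrm{div}_\mu v=\mathrm{div}\,v-v\cdot\nabla V,\qquad \mathrm{Ric}_V=\mathrm{Ric}+\mathrm{Hess}\,V,\qquad \mathrm{Ent}(f)=\int f\log f .
$$
Throughout, $R\in\mathbb R$ and $1\le n<\infty$. By Bochner's formula, $CD(R,n)$ means that
$$
|S|^2+\mathrm{Ric}_V(v,v)\ge R|v|^2+\tfrac1n(\mathrm{tr}\,S-v\cdot\nabla V)^2 \tag{3}
$$
for all tangent vectors $v$ and symmetric tensors $S$. It forces $n\ge d$.

Let $\mathcal F$ be the set of smooth positive probability densities. An *admissible path* is a smooth family $(\rho_s,h_s)_{s\in[0,1]}$ with $\rho_s\in\mathcal F$ and $\partial_s\rho+Lh=0$. We write
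$$
v=\frac{\nabla h}{\rho},\qquad\delta=\mathrm{div}_\mu v,\qquad a=\int\rho|v|^2,\qquad\mathcal A=\int_0^1a\,ds .
$$
Then $T_2^2(f,g)$ is the infimum of $\mathcal A$ over admissible paths from $f$ to $g$. Along such a path $(\partial_s+v\cdot\nabla)\log\rho=-\delta$, and in particular $\partial_s\mathrm{Ent}(\rho_s)=-\int\rho\delta$.

We use three facts from [BGG, Section 3.3 and Proposition 3.6]:

- $T_2$ is a distance on $\mathcal F$;
- $T_2(\rho_0,\rho_1)\le\int_0^1\sqrt a\,ds$, by reparametrization;
- $t\mapsto P_tf$ is locally Lipschitz on $[0,\infty)$ for $T_2$.

The symbol $\frac{d^+}{dt}$ denotes the upper right derivative at $t=0$.

### 2.2 Variation of the action and lower bounds

**Lemma 2.1.** *Let $U(s,\rho)$ be smooth and fix $s$. Let $\rho>0$ and $h$ be smooth solutions of*
$$
\partial_t\rho=L[U(s,\rho)],\qquad\partial_th=U_\rho Lh-U_s. \tag{4}
$$
*Let $S$ be the symmetric part of $\nabla v$, and set $\xi=\nabla\log\rho$ and $\omega=|\xi|^2|v|^2-(\xi\cdot v)^2\ge0$. Then*
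$$
-\tfrac12\partial_ta=\int U\big(|S|^2+\mathrm{Ric}_V(v,v)\big)+(\rho U_\rho-U)\delta^2+\big(\rho U_\rho-\tfrac U2\big)\omega-U_s\delta. \tag{5}
$$
*In particular, for $U=p(s)\rho$,*
$$
-\tfrac12\partial_ta=p\int\rho\big(|\nabla v|^2+\mathrm{Ric}_V(v,v)\big)-p'\int\rho\delta. \tag{6}
$$

*Proof.* Since $Lh=\rho\delta+v\cdot\nabla\rho$, integrations by parts give
$$
-\tfrac12\partial_ta=\int\delta\,\partial_th+\tfrac12UL|v|^2=\int(\rho U_\rho-U)\delta^2-U_s\delta+U\big(\tfrac12L|v|^2-v\cdot\nabla\delta\big).
$$
Bochner's formula for vector fields reads
$$
\tfrac12L|v|^2-v\cdot\nabla\delta=\mathrm{div}_\mu Z+\mathrm{tr}(\nabla v\circ\nabla v)+\mathrm{Ric}_V(v,v),\qquad Z=\tfrac12\nabla|v|^2-\nabla_vv .
$$
As $\rho v$ is a gradient, $\nabla_iv_j-\nabla_jv_i=\xi_jv_i-\xi_iv_j$. Hence
$$
\mathrm{tr}(\nabla v\circ\nabla v)=|S|^2-\tfrac\omega2,\qquad|\nabla v|^2=|S|^2+\tfrac\omega2,\qquad Z=(\xi\cdot v)v-|v|^2\xi .
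$$
Finally $\int U\,\mathrm{div}_\mu Z=-\int\rho U_\rho\,\xi\cdot Z=\int\rho U_\rho\,\omega$. ∎

We apply this lemma to deformations of an admissible path. Let $\rho^t_s$ solve the first equation in (4) with initial datum $\rho_s$, and put
$$
h_s^t=h_s-\int_0^t\partial_s[U(s,\rho_s^\tau)]\,d\tau .
$$
Then $\partial_t(\partial_s\rho+Lh)=0$. So the deformed path is admissible, and the second equation in (4) holds.

For $U=p(s)\rho$ with $p\ge0$, we simply have $\rho_s^t=P_{tp(s)}\rho_s$. If $U_\rho>0$, the maximum principle keeps $\rho^t_s$ in a compact subset of $(0,\infty)$, where the equation is uniformly parabolic. By the classical theory [LSU], it then has a global solution, smooth in $(t,s,x)$.

**Lemma 2.2.** *Let $\phi$ be a smooth function and $v$ a smooth vector field on $[0,1]\times E$, with $L\phi_s=\mathrm{div}_\mu v_s$ and $\partial_s\phi+\frac12|v|^2\le0$. Then, for all $f,g\in\mathcal F$,*
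$$
\tfrac12T_2^2(f,g)\ge\int\phi_1g-\int\phi_0f. \tag{7}
$$
*Suppose moreover that $\partial_s\phi+\frac12|v|^2=0$ and that an admissible path from $f$ to $g$ satisfies $\nabla h=\rho v$. Then this path is minimizing, and*
$$
\tfrac12\tfrac{d^+}{dt}T_2^2(P_tf,P_tg)\ge\int g\,\mathrm{div}_\mu v_1-\int f\,\mathrm{div}_\mu v_0. \tag{8}
$$

*Proof.* Along any admissible path,
$$
\frac d{ds}\int\phi\rho=\int\rho\,\partial_s\phi+v\cdot\nabla h\le\frac12\int\frac{|\nabla h|^2}{\rho}.
$$
This proves (7), with equality under the additional assumptions. For (8), apply (7) to $P_tf,P_tg$ and differentiate at $t=0$. ∎

## 3. Contraction property under a condition on hypersurfaces

### 3.1 The condition and the equivalence

Let $\Sigma$ be the smooth, possibly disconnected, boundary of an open subset of $E$. Let $\nu$ be its outer normal, $\mathrm{II}$ its second fundamental form, and $H=\mathrm{tr}\,\mathrm{II}-\nu\cdot\nabla V$ its weighted mean curvature. Let $\sigma$ be the surface measure weighted by the density of $\mu$.

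**Definition 3.1.** The condition $HS(R,n)$ holds if (2) holds for every such $\Sigma$, every smooth $q>0$ on $\Sigma$ and every $\lambda\in\mathbb R$.

**Theorem 3.2.** *The following assertions are equivalent, and all are implied by $CD(R,n)$.*

*(i) The condition $HS(R,n)$ holds.*

*(ii) Inequality (1) holds for all $f,g\in\mathcal F$ and $T\ge0$.*

*(iii) For all $f,g\in\mathcal F$, the number $\theta^2=\frac RnT_2^2(f,g)$ is less than $\pi^2$. Moreover, with $\mathcal E=\mathrm{Ent}(g)-\mathrm{Ent}(f)$, for all $\alpha,\beta\ge0$,*
$$
\frac12\frac{d^+}{dt}T_2^2(P_{\alpha t}f,P_{\beta t}g)\le n\frac{\theta}{\sin\theta}\Big[(\alpha+\beta)\cos\theta-\alpha e^{-\mathcal E/n}-\beta e^{\mathcal E/n}\Big]. \tag{9}
$$

For $R<0$ the number $\theta$ is imaginary, so that the functions in (9) are hyperbolic. The choice $(\alpha,\beta)=(1,0)$ gives the $T_2$ form of the EVI of [EKS]. The choice $\alpha=\beta=1$ gives the $T_2$ form of the sharpest inequality of [BGGK].

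*Proof.* We compare the three assertions with the following property: for all $\rho\in\mathcal F$, all smooth $h$ and all $\lambda\in\mathbb R$,
$$
\int\rho\Big(|\nabla v|^2+\mathrm{Ric}_V(v,v)-R|v|^2-2\lambda\delta+n\lambda^2\Big)\ge0. \tag{10}
$$
By (3), the condition $CD(R,n)$ implies (10).

*Step 1: (i) implies (10).* On $\{\nabla h=0\}$ we have $v=0$, hence $\nabla v=0$ almost everywhere. The integrand is nonnegative there.

Elsewhere write $v=q\nu$, where $q=|\nabla h|/\rho$ and $\nu$ is the unit normal to the level sets of $h$. With $q_\nu=\nu\cdot\nabla q$,
$$
|\nabla v|^2\ge q_\nu^2+|\nabla_\Sigma q|^2+q^2|\mathrm{II}|^2,\qquad\delta=q_\nu+qH,\qquad q_\nu^2-2\lambda q_\nu\ge-\lambda^2 .
$$
By the coarea formula, $\rho\,d\mu=q^{-1}d\sigma\,dc$ on the level sets $\{h=c\}$. By Sard's theorem, almost every level set is the smooth boundary of $\{h<c\}$. The left side of (10) is therefore at least the integral in $c$ of the left side of (2).

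*Step 2: (10) implies (i).* By homogeneity, (10) holds without normalizing $\rho$. Fix $\Sigma,q,\lambda$, and let $r$ be the signed distance to $\Sigma$. Extend $q$ constantly along normals, and put $Q=q+\lambda r$ and $w=Q\nabla r$ near $\Sigma$.

Take $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For small $\varepsilon$, set
$$
h=\int_{-\infty}^{r/\varepsilon}\chi^2,\qquad\rho=\frac{\chi^2(r/\varepsilon)}{\varepsilon Q},
$$
both extended by constants away from $\Sigma$. Then $\nabla h=\rho w$ and $|\nabla\rho|^2\le C_\varepsilon\rho$.

Apply (10) to $(\rho+\eta,h)$, for which $v=\frac\rho{\rho+\eta}w$. The part of $\nabla v$ containing $\nabla\rho$ has squared norm in $L^2((\rho+\eta)\mu)$ at most $C\int\eta^2\rho(\rho+\eta)^{-3}$. This tends to $0$ with $\eta$, by dominated convergence. So (10) holds for $\rho$ with $w$ in place of $v$.

As $\varepsilon\to0$, the measure $\rho\mu$ converges to $q^{-1}\sigma$. On $\Sigma$ we have
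$$
|\nabla w|^2=\lambda^2+|\nabla_\Sigma q|^2+q^2|\mathrm{II}|^2,\qquad\mathrm{div}_\mu w=\lambda+qH .
$$
The limit is exactly (2).

*Step 3: (10) implies (iii).* Put $D=T_2(f,g)$. Let $p\ge0$ and $\lambda$ be smooth functions on $[0,1]$ such that $\kappa=p'-2p\lambda$ is constant. We claim that
$$
\frac12\frac{d^+}{dt}T_2^2(P_{p(0)t}f,P_{p(1)t}g)\le-RD^2\int_0^1p+n\int_0^1p\lambda^2-\kappa\mathcal E. \tag{11}
$$
Fix $t_0\le1$ and a path from $f$ to $g$ with $\mathcal A\le D^2+t_0^2$. Deform it with $U=p(s)\rho$. By (6) and (10),
$$
\tfrac12\partial_ta\le-Rpa+np\lambda^2-\kappa\,\partial_s\mathrm{Ent}(\rho^t_s).
$$
Integrating in $s$ gives $\frac12\mathcal A'(t)\le-R\int_0^1pa\,ds+\mathcal B(t)$, where
$$
\mathcal B(t)=n\int_0^1p\lambda^2-\kappa\big(\mathrm{Ent}(P_{p(1)t}g)-\mathrm{Ent}(P_{p(0)t}f)\big).
$$
The function $\mathcal B$ is continuous and does not depend on the path.

For $t\le t_0$, Gronwall's lemma gives $\mathcal A(t)\le D^2+Ct_0$, and the triangle inequality gives $\int_0^1\sqrt a\,ds\ge D-Ct_0$. Here $C$ is independent of $t_0$ and of the path. Hence $\int_0^1(\sqrt a-D)^2ds\le Ct_0$, and so $\int_0^1|a-D^2|\,ds\le C\sqrt{t_0}$. Therefore
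$$
\mathcal A(t_0)\le D^2+2t_0\Big(-RD^2\int_0^1p+\mathcal B(0)\Big)+o(t_0),
$$
which proves (11).

Suppose that $RD^2\ge n\pi^2$. Take $p=(\varepsilon+\sin\pi s)^2$ and $\lambda=p'/2p$. The left side of (11) is at least $-C\varepsilon^2$, while the right side is at most $-4n\pi\varepsilon$. This is impossible for small $\varepsilon$, so $\theta^2<\pi^2$.

Now let $y>0$ and $\hat y\ge0$ be the solutions of $y''=-\theta^2y$ with
$$
y(0)=1,\qquad y(1)=e^{-\mathcal E/n},\qquad\hat y(0)=\alpha,\qquad\hat y(1)=\beta e^{\mathcal E/n}.
$$
Take $p=y\hat y$ and $\lambda=y'/y$. Then $\kappa$ is their constant Wronskian, $\lambda'=-\theta^2-\lambda^2$, and $\mathcal E=-n\int_0^1\lambda$. The right side of (11) becomes
$$
n\int_0^1(p\lambda)'=n\big(\beta\lambda(1)-\alpha\lambda(0)\big).
$$
Since $\lambda(0)=\frac\theta{\sin\theta}(e^{-\mathcal E/n}-\cos\theta)$ and $\lambda(1)=\frac\theta{\sin\theta}(\cos\theta-e^{\mathcal E/n})$, this is (9).

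*Step 4: (iii) implies (ii).* For $\alpha=\beta=1$, and with the same $\lambda$, the right side of (9) equals
$$
-n\int_0^1(\theta^2+\lambda^2)\le-RD^2-\frac{\mathcal E^2}{n}.
$$
Apply this to $P_tf,P_tg$ for each $t$ and integrate.

*Step 5: (ii) implies (10).* We linearize, as in [BGGK]. Fix $\rho,h$, and let $v_t,\delta_t,a(t)$ be associated with $(P_t\rho,P_th)$. Take $f=\rho$ and $g=\rho-\varepsilon Lh$. The linear path gives $T_2^2(f,g)\le\varepsilon^2a(0)+O(\varepsilon^3)$. Also, uniformly for $t\le T$,
$$
\mathrm{Ent}(P_tg)-\mathrm{Ent}(P_tf)=-\varepsilon\int\delta_t\,P_t\rho+O(\varepsilon^2).
$$
For a lower bound at time $T$, solve $L\varphi=\mathrm{div}_\mu v_T$ and put $k=\frac12|v_T|^2+\eta$ with $\eta>0$. For small $\varepsilon$, Lemma 2.2 applies to the function $\varepsilon\varphi-s\varepsilon^2k$ and the field $\varepsilon v_T-s\varepsilon^2\nabla k$. Since $-\int\varphi\,LP_Th=a(T)$, it gives
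$$
T_2^2(P_Tf,P_Tg)\ge\varepsilon^2\big(a(T)-2\eta\big)+O(\varepsilon^3).
$$
Dividing (1) by $\varepsilon^2$ and letting $\varepsilon$, then $\eta$, tend to $0$, we obtain
$$
a(T)\le e^{-2RT}a(0)-\frac2n\int_0^Te^{-2R(T-t)}\Big(\int\delta_t\,P_t\rho\Big)^2dt .
$$
Differentiate at $T=0$ and use (6) with $p=1$. Since $x^2/n\ge2\lambda x-n\lambda^2$, this gives (10). ∎

**Remark 3.3.** The same proof with $\lambda=0$, $p=1$ and $q=\psi^2$ identifies the best exponent in $T_2(P_tf,P_tg)\le e^{-Rt}T_2(f,g)$. It is the infimum over $\Sigma$ of the lowest eigenvalue of $-4L_\Sigma+|\mathrm{II}|^2+\mathrm{Ric}_V(\nu,\nu)$, where $L_\Sigma$ is the weighted Laplacian of $\Sigma$.

### 3.2 Examples beyond the curvature-dimension condition

For $n>d$, the condition $CD(R,n)$ says that
$$
\mathrm{Ric}_V^n:=\mathrm{Ric}_V-\frac{dV\otimes dV}{n-d}\ge R .
$$

**Corollary 3.4.** *Let $2\le d<n$.*

*(a) If $\mathrm{Ric}^n_V\ge R$, and $\mathrm{Ric}^n_V-R$ is positive definite outside a finite set, then (1) holds with some $R'>R$.*

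*(b) There is a constant $C_{n,d}$ such that (1) holds whenever $\mathrm{Ric}+\Delta V-C_{n,d}|\nabla V|^2\ge R$.*

*(c) For any $R<d-1$ and any $R_0\in\mathbb R$, there is a smooth $V$ on the unit sphere $S^d$ for which (1) holds and $CD(R_0,\infty)$ fails.*

*Proof.* We argue as for Hardy inequalities on submanifolds [C]. Let $Y$ be a vector field on $E$, and write $Y_\nu=Y\cdot\nu$ and $V_\nu=\nabla V\cdot\nu$. The divergence theorem on $\Sigma$ gives
$$
\int_\Sigma Y\cdot\nabla_\Sigma q+q\big(\mathrm{div}_\mu Y-\nu\cdot\nabla_\nu Y-HY_\nu\big)\,d\sigma=0 .
$$
Add this to the left side of (2), and use the three inequalities
$$
\frac{|\nabla_\Sigma q|^2}q+Y\cdot\nabla_\Sigma q\ge-\frac q4|Y|^2,\qquad(n-1)\frac{\lambda^2}q-2\lambda H\ge-\frac{qH^2}{n-1},\qquad|\mathrm{II}|^2\ge\frac{(H+V_\nu)^2}{d-1}.
$$
Minimizing over $H\in\mathbb R$, we find that $HS(R,n)$ holds if, for all unit vectors $\nu$,
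$$
\mathrm{Ric}^n_V(\nu,\nu)+\mathrm{div}_\mu Y-\nu\cdot\nabla_\nu Y-\frac{|Y|^2}4+\frac{n-1}{n-d}\Big(V_\nu Y_\nu-\frac{d-1}4Y_\nu^2\Big)\ge R. \tag{12}
$$

(a) Take $Y=\varepsilon\nabla u$, where $u=\frac12\mathrm{dist}(\cdot,x_i)^2$ near each exceptional point $x_i$. At $x_i$, the term of order $\varepsilon$ in (12) equals $\varepsilon(d-1)$. So it is at least $\varepsilon/2$ on a fixed neighbourhood of these points. Outside this neighbourhood $\mathrm{Ric}^n_V-R$ is uniformly positive. A small $\varepsilon$ gives the claim.

(b) Take $Y=\nabla V$. The Hessian of $V$ cancels in (12).

(c) Let $z=1-x_{d+1}$ and $V=\eta\,x_1x_2\log(z+\varepsilon)$. We have
$$
|x_1x_2|\le z,\quad|\nabla(x_1x_2)|^2\le2z,\quad|\nabla z|^2\le2z,\quad|\Delta z|\le d,\quad\Delta(x_1x_2)=-2(d+1)x_1x_2 .
$$
Hence $|\nabla V|+|\Delta V|\le C\eta$, uniformly in $\varepsilon\in(0,1)$. So (b) applies for a small fixed $\eta$. At the pole $z=0$, the Hessian of $V$ has the eigenvalue $\eta\log\varepsilon$, which tends to $-\infty$ as $\varepsilon\to0$. ∎

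## 4. The optimal correction under $CD(R,n)$

### 4.1 Contraction property with rearranged densities

For $f\in\mathcal F$, let $f^*$ be the nondecreasing function on $(0,1)$ whose law is that of $f$ under $f\mu$. Thus $\mathrm{Ent}(f)=\int_0^1\log f^*$.

**Theorem 4.1.** *Assume $CD(R,n)$. For $f,g\in\mathcal F$, let $\ell_t=\log(P_tg)^*-\log(P_tf)^*$. Then, for all $T\ge0$,*
$$
T_2^2(P_Tf,P_Tg)\le e^{-2RT}T_2^2(f,g)-\int_0^Te^{-2R(T-t)}\int_0^1\Psi(\ell_t(u))\,du\,dt, \tag{13}
$$
*where $\Psi(x)=8n\sinh^2(x/2n)$ if $R\ge0$, and $\Psi(x)=2x^2/n$ if $R<0$.*

By Jensen's inequality, (13) implies (1).

*Proof for $R<0$.* Deform a path with $U=\rho$. By (3) and (6),
$$
\mathcal A'\le-2R\mathcal A-\frac2n\int_0^1\!\!\int\rho\delta^2\,ds .
$$
The flow $X_s$ of $v$ transports $\rho_0\mu$ to $\rho_s\mu$, and $\frac d{ds}\log\rho_s(X_s)=-\delta_s(X_s)$. Therefore
$$
\int_0^1\!\!\int\rho\delta^2\,ds\ge\int\big(\log\rho_1(X_1)-\log\rho_0\big)^2\rho_0\ge\int_0^1\ell_t^2\,du,
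$$
because the monotone coupling minimizes the quadratic cost on $\mathbb R$. Integrate in $t$ and minimize over paths.

*Proof for $R\ge0$.* We deform paths by a nonlinear diffusion which reduces to the heat equation at $s=0$ and $s=1$.

*Step 1: construction of $U$.* Let $\Theta$ be a smooth increasing diffeomorphism of $(0,\infty)$, equal to the identity outside $[1/M,M]$. Define smooth functions $w$ and $G$ of $(s,y)\in[0,1]\times(0,\infty)$ by
$$
w=\Theta(x)-x,\qquad G=\frac{1-s}x+\frac s{\Theta(x)}\qquad\text{at }y=(1-s)x+s\Theta(x).
$$
Then $G_y<0$ and $yG\ge1$, with $yG=1$ for $s\in\{0,1\}$. The operator $\mathcal D=\partial_s+w\partial_y$ satisfies $\mathcal Dw=0$ and $\mathcal D^2G=0$. Consequently
$$
\partial_s(G_s+2wG_y)+\partial_y(w^2G_y)=\mathcal D^2G+(\mathcal Dw)G_y=0 .
$$
So there is a smooth function $\psi(s,y)$ with
$$
\psi_y=G_s+2wG_y,\qquad\psi_s=-w^2G_y .
$$
Since $\mathcal D\psi=w\,\mathcal DG$, integration along the lines above gives
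$$
\psi(1,\Theta(x))-\psi(0,x)=-c(x,\Theta(x)),\qquad\text{where }c(x,x')=\frac x{x'}+\frac{x'}x-2. \tag{14}
$$
Moreover $\psi_y=\mathcal DG+wG_y$, so that
$$
|\psi_y|\le M+M^3\qquad\text{for }s\in\{0,1\}. \tag{15}
$$
We now put $y=\rho^{-1/n}$ and $U(s,\rho)=\rho\,y\,G(s,y)$. Then
$$
U\ge\rho,\qquad U(0,\rho)=U(1,\rho)=\rho,\qquad\rho U_\rho=\Big(1-\frac1n\Big)U-\frac1n\rho y^2G_y>0 .
$$

*Step 2: variation of the action.* The term in $\omega$ in (5) is nonnegative. Indeed, if $n\ge2$ then $\rho U_\rho\ge U/2$. If $n<2$ then $d=1$, and so $\omega=0$.

Let $z=y\delta/n=(\partial_s+v\cdot\nabla)y$. By (3), (5) and $RU\ge R\rho$,
$$
\tfrac12\partial_ta\le-Ra+n\int\rho\,(G_yz^2+G_sz).
$$
As $G_y(z-w)^2\le0$, the last integral is at most
$$
\int\rho\,(\psi_yz+\psi_s)=\frac d{ds}\int\rho\,\psi(s,y).
$$
Hence $\mathcal A'\le-2R\mathcal A+2n\mathcal B(t)$, where
$$
\mathcal B(t)=\int\psi\big(1,(P_tg)^{-1/n}\big)P_tg-\int\psi\big(0,(P_tf)^{-1/n}\big)P_tf .
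$$
This function is continuous and does not depend on the path. Integrating in $t$ and minimizing over paths, we get
$$
\frac{d^+}{dt}T_2^2(P_tf,P_tg)\le-2RT_2^2(f,g)+2n\mathcal B(0). \tag{16}
$$

*Step 3: choice of $\Theta$.* Let $y_0=(f^*)^{-1/n}$ and $y_1=(g^*)^{-1/n}$. Fix $M$ such that both take values in a compact subset of $(1/M,M)$. Approximate them in $L^1(0,1)$ by smooth functions $Y_0,Y_1:[0,1]\to(1/M,M)$ with negative derivatives. Choose $\Theta$ as in Step 1 with $\Theta\circ Y_0=Y_1$. By (14) and (15),
$$
\mathcal B(0)=\int_0^1\psi(1,y_1)-\psi(0,y_0)\,du\le-\int_0^1c(Y_0,Y_1)\,du+(M+M^3)\sum_{i=0}^1\|y_i-Y_i\|_1 .
$$
In the limit, (16) holds with $\mathcal B(0)$ replaced by
$$
-\int_0^1c(y_0,y_1)\,du=-4\int_0^1\sinh^2\Big(\frac{\ell_0}{2n}\Big)du .
$$
Apply this to $P_tf,P_tg$ for each $t$, and integrate. ∎

### 4.2 Optimality

The next result prescribes the laws of both log-densities, up to a common additive constant.

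**Proposition 4.2.** *Let $A,B$ be nondecreasing step functions on $(0,1)$. In each case below there are densities $f_k,g_k$ and constants $c_k$ such that $\log f_k^*-c_k\to A$ and $\log g_k^*-c_k\to B$ almost everywhere, $\log(g_k^*/f_k^*)$ is uniformly bounded, and*
$$
\liminf_{k\to\infty}\Big[\frac{d^+}{dt}T_2^2(P_tf_k,P_tg_k)+2RT_2^2(f_k,g_k)\Big]\ge-\int_0^1\Phi(B-A)\,du .
$$

*(a) $n\ge2$ is an integer, $E$ is any round $n$-sphere with $V=0$, and $\Phi(x)=8n\sinh^2(x/2n)$.*

*(b) $n>1$, $R<0$, the spaces are weighted circles satisfying $CD(R,n)$ and depending on $k$, and $\Phi(x)=2x^2/(n-1)$.*

Thus, for $R\ge0$ and integer $n\geq2$, inequality (13) is asymptotically an equality at $T=0$ for any two finitely supported laws. In particular $\Psi$ cannot be replaced by a continuous function that is larger at some point. For $R<0$, no such replacement can exceed $2x^2/(n-1)$, so the hyperbolic sine is not available.

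*Proof.* Let $r$ be the distance to a pole; on the circle we take $V$ to be a function of $r$. Let $W(r)\,dr$ be the image of $\mu$. Let $\Theta$ be an increasing diffeomorphism of the range of $r$, equal to the identity near both ends.

Define the radial field $v_s$ by $v_s((1-s)r+s\Theta(r))=\Theta(r)-r$, and let $\phi_s=\int_0^rv_s$. Then $\partial_s\phi+\frac12v^2=0$. Transport a radial density $f\in\mathcal F$ by $v$, and call $g$ the final density. The flux is radial, hence a gradient, so Lemma 2.2 applies. It gives
$$
T_2^2(f,g)=\int(\Theta-r)^2f,\qquad\frac{d^+}{dt}T_2^2(P_tf,P_tg)\ge2\int Nf,\qquad g\circ\Theta=\frac fJ,
$$
where
$$
J=\Theta'\,\frac{W(\Theta)}{W(r)},\qquad N=-\frac{(\Theta'-1)^2}{\Theta'}+(\Theta-r)\Big(\frac{W'}W(\Theta)-\frac{W'}W(r)\Big).
$$

Say that $(A,B)=(A_i,B_i)$ on consecutive intervals of lengths $m_i$. Given distinct radii $r_i$, let $S_i$ be a thin shell around $r_i$ with $\mu(S_i)=m_ie^{-A_i-c}$, where $c$ is large. Take $f$ close in $L^1$ to $\sum_ie^{A_i+c}1_{S_i}$. Then $\int Nf$ is close to $\sum m_iN(r_i)$, and similarly for $T_2^2(f,g)$. The laws of $\log f-c$ and $\log g-c$ are close to the laws giving mass $m_i$ to $A_i$ and to $A_i-\log J(r_i)$ respectively.

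(a) Let $\gamma_i=e^{(A_i-B_i)/n}$. Choose the $r_i$ so that both $r_i$ and $\gamma_ir_i$ increase with $i$, and let $\Theta(r)=\gamma_ir$ near $r_i$. Replace $r_i$ and $\Theta$ by $\varepsilon r_i$ and $\varepsilon\Theta(\cdot/\varepsilon)$. As $\varepsilon\to0$, we have $T_2(f,g)\to0$, while at the $i$-th radius
$$
J\to\gamma_i^n,\qquad N\to-n\frac{(\gamma_i-1)^2}{\gamma_i}=-4n\sinh^2\Big(\frac{B_i-A_i}{2n}\Big).
$$

(b) On a circle, $CD(R,n)$ reads $V''\ge R+V'^2/(n-1)$. Fix $0<b<\sqrt{|R|(n-1)}$. On a long circle choose $V$ with $|V'|\le b$, with $|V''|$ small, and with $V'=-b$ on a long interval of values of $r$. Then $CD(R,n)$ holds. Take well separated $r_i$ in this interval, and $\Theta(r)=r+(A_i-B_i)/b$ near $r_i$. Then $J(r_i)=e^{A_i-B_i}$ and $N(r_i)=0$, and $T_2^2(f,g)$ is close to $b^{-2}\int_0^1(B-A)^2$. Let $b$ increase to $\sqrt{|R|(n-1)}$.

In both cases $|\log(g^*/f^*)|\le\sup|\log J|$ remains bounded. A diagonal argument concludes the proof. ∎

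## 5. Markov transportation versus Wasserstein distance in negative curvature

Under $CD(-1,n)$, inequality (9) shows that $T_2(P_tf,P_tg)$ grows at speed at most $2\sqrt n$. For $W_2$, coupling by parallel transport gives the better speed $2\sqrt{n-1}$; see [K, Section 4]. One might expect the same for $T_2$, but this is false.

**Proposition 5.1.** *For every $n>1$ close enough to $1$, there are a weighted circle satisfying $CD(-1,n)$, densities $f,g\in\mathcal F$ and $t>0$ such that*
$$
T_2(P_tf,P_tg)>T_2(f,g)+2t\sqrt{n-1}.
$$

*Proof.* Put $b=\sqrt{n-1}$. We build a minimizing path of three point masses. Two heavy masses reach high speed at different times, and a light one cancels their total flux.

*Step 1: three trajectories.* Let $V_0(x)=-b^2\log\cosh(x/b)$. Then $|V_0'|\le b$ and $V_0''=-1+V_0'^2/b^2$. On $[-\frac12,\frac32]$, let $x_1,x_2$ solve $\ddot x=e^{V_0(x)}$ with
$$
x_1(\tfrac34)=0,\quad\dot x_1(\tfrac34)=41.75,\qquad x_2(\tfrac14)=0,\quad\dot x_2(\tfrac14)=-38.75 .
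$$
Set
$$
j=\tfrac12\sum_{i=1}^2\dot x_ie^{V_0(x_i)},\qquad K=1616-\tfrac12\sum_{i=1}^2\dot x_i^2,
$$
so that $\dot K=-2j$. Write $\tau=1+s$. As $b\to0$, we have $\dot x_1\to40+\tau$, $\dot x_2\to-40+\tau$, $j\to\tau$ and $K\to16-\tau^2$, all in $C^1$.

For small $m>0$, define $x_3$ and a potential $V_3$ along it by
$$
\dot x_3=-\sqrt{K/m},\qquad e^{V_3(x_3)}=\frac j{\sqrt{mK}} .
$$
Then $\ddot x_3=e^{V_3(x_3)}$. For small $b$ we have $|(e^{V_3})'|=|\dot j/K+j^2/K^2|\le\frac15$. For fixed $b$, the derivatives $V_3'$ and $V_3''$ tend uniformly to $0$ with $m$.

*Step 2: the circle.* Take three arcs containing the sets $x_i([0,1])$, with the potentials $V_0,V_0,V_3$. On unit intervals adjoining each arc, multiply $V'$ by a cutoff that decreases away from the arc. Join the resulting constant values by long arcs on which $V$ varies slowly. For the first two arcs the cutoff preserves the inequality $V''\ge-1+V'^2/b^2$, since they contain the maximum of $V_0$. For small $b$, and then small $m$, we obtain a circle satisfying $CD(-1,n)$ and $|(e^V)'|\le\frac14$.

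With masses $(m_1,m_2,m_3)=(\frac12,\frac12,m)/(1+m)$, the construction gives, for all $s\in[0,1]$,
$$
\sum_im_i\dot x_ie^{V(x_i)}=0,\qquad\sum_im_i\dot x_i^2=D^2:=\frac{1616}{1+m}. \tag{17}
$$

*Step 3: an upper bound.* Let $\pi_s$ be the measure with mass $m_i$ at $x_i(s)$. By the first identity in (17), there is a step function $h_s$ of mean zero such that $h_s'\mu$ has mass $m_i\dot x_i$ at $x_i(s)$. Then $(P_\varepsilon\pi_s,P_\varepsilon h_s)$ is an admissible path, where $P_\varepsilon\pi_s$ denotes the density.

The gradient bound $|(P_\varepsilon h)'|\le e^\varepsilon P_\varepsilon|h'|$ holds under $CD(-1,\infty)$ [BGL], and extends to step functions by approximation. With the Cauchy–Schwarz inequality, it gives $T_2(P_\varepsilon\pi_0,P_\varepsilon\pi_1)\le e^\varepsilon D$. If the proposition failed on this circle, letting $\varepsilon\to0$ would give
$$
T_2(P_t\pi_0,P_t\pi_1)\le D+2bt\qquad\text{for all }t>0. \tag{18}
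$$

*Step 4: a lower bound.* As the joining arcs are long, there is a smooth function $v_0$ with $\int v_0\,dx=0$ and $|v_0'|\le\frac14$, equal to $\dot x_i(0)$ near each $x_i(0)$. Solve $\partial_sv+v\,\partial_xv=e^V$ by characteristics. Along them $u=\partial_xv$ satisfies $\dot u=-u^2+(e^V)'$. So $|u|\le1$ on $[0,1]$, and $v$ is smooth. The curves $x_i$ are characteristics.

Let $\phi_0'=v_0$ and $\partial_s\phi=-v^2/2$. Then $\phi_s'=v_s-se^V$. Since $\mathrm{div}_\mu e^V=0$, Lemma 2.2 applies, and $L\phi=\delta:=u-vV'$. By (17), $\frac d{ds}\int\phi_s\,d\pi_s=D^2/2$. Therefore (7) gives
$$
\tfrac12T_2^2(P_t\pi_0,P_t\pi_1)\ge\tfrac12D^2+t\Lambda+o(t),\qquad\Lambda=\sum_im_i\big[\delta_s(x_i(s))\big]_{s=0}^{s=1}.
$$
Comparing with (18), we get $\Lambda\le2bD$.

Along $x_3$, the function $\delta=u-\frac d{ds}V_3(x_3)$ is bounded uniformly in $m$. So the third term of $\Lambda$ vanishes as $m\to0$. Along $x_1$ and $x_2$ we have $u=O(b)$ and
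$$
\dot\delta=-u^2-\dot x_i^2V_0''=-u^2+\frac{\dot x_i^2}{\cosh^2(x_i/b)} .
$$
As $b\to0$, the last term concentrates at the time when $x_i=0$. Hence
$$
\lim_{m\to0}\Lambda=(41.75+38.75)\,b+o(b)=80.5\,b+o(b).
$$
But $2D<2\sqrt{1616}<80.4$. This is a contradiction for small $b$ and $m$. ∎

## References

[AMS] L. Ambrosio, A. Mondino, G. Savaré. Nonlinear diffusion equations and curvature conditions in metric measure spaces. *Mem. Amer. Math. Soc.* 262 (2019).

[ARS] G. Aishwarya, L. Rotem, Y. Shenfeld. Sectional curvature and matrix displacement convexity. arXiv:2509.23399.

[BGG] F. Bolley, I. Gentil, A. Guillin. Dimensional contraction via Markov transportation distance. arXiv:1304.1929.

[BGG2] F. Bolley, I. Gentil, A. Guillin. Dimensional improvements of the logarithmic Sobolev, Talagrand and Brascamp–Lieb inequalities. *Ann. Probab.* 46 (2018).

[BGGK] F. Bolley, I. Gentil, A. Guillin, K. Kuwada. Equivalence between dimensional contractions in Wasserstein distance and the curvature-dimension condition. *Ann. Sc. Norm. Super. Pisa* 18 (2018).

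[BGL] D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators.* Springer, 2014.

[C] G. Carron. Inégalités de Hardy sur les variétés riemanniennes non-compactes. *J. Math. Pures Appl.* 76 (1997).

[DS] S. Daneri, G. Savaré. Eulerian calculus for the displacement convexity in the Wasserstein distance. *SIAM J. Math. Anal.* 40 (2008).

[EKS] M. Erbar, K. Kuwada, K.-T. Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. *Invent. Math.* 201 (2015).

[G] I. Gentil. Dimensional contraction in Wasserstein distance for diffusion semigroups on a Riemannian manifold. arXiv:1310.4264.

[K] K. Kuwada. Space-time Wasserstein controls and Bakry–Ledoux type gradient estimates. arXiv:1308.5471.

[LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva. *Linear and Quasilinear Equations of Parabolic Type.* Amer. Math. Soc., 1968.

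[LW] C.-M. Lin, K.-H. Wang. Lower bound for weighted intermediate Ricci curvature and tensorial entropy convexity. arXiv:2608.03405.

[OW] F. Otto, M. Westdickenberg. Eulerian calculus for the contraction in the Wasserstein distance. *SIAM J. Math. Anal.* 37 (2005).

[vRS] M.-K. von Renesse, K.-T. Sturm. Transport inequalities, gradient estimates, entropy and Ricci curvature. *Comm. Pure Appl. Math.* 58 (2005).
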